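\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tra}{\twoheadrightarrow}

\title{On Open Graphs of Separately Convex Correspondences:\\ A Proof by Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Ghosh, Khan and Uyanik prove that a correspondence with separately convex values in a convex open or product subset of $\R^n$ has an open graph exactly when its lower sections are open and its values are separately open. We give a short proof of this theorem in full generality. It rests on the observation that a separately open set, convex or not, contains all the vertices of some box around each of its points. The same plan proves their companion theorem for polyhedra, and their three equivalence theorems for ordered preferences follow without any appeal to utility representation.

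\medskip
\noindent{\it Key Words:} Open graph, separate convexity, separately open set, mixture continuity

\smallskip
\noindent{\it JEL} Classification: C60, D01

\section{Introduction}

Openness of the graph of a strict preference is a standard hypothesis of equilibrium theory, but openness of its sections is easier to verify and to interpret. \citet{sc69} passes from the second property to the first under transitivity and monotonicity; \citet{sh74} and \citet{bpr76} do so under convexity. \citet{gku}, henceforth GKU, show that it is enough for the upper sections to be convex and open along lines parallel to the axes. This is their Theorem 4. We take it as their main theorem, since the passage from separate to joint continuity that it expresses also underlies their results on ordered preferences. All the theorems stated below are theirs. Our contribution is to the proofs, and it has three parts.

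The \emph{first} is a direct proof of the main theorem. GKU begin by reducing open ranges to product ranges. They then attach a family of slices of $X\times Y$ to every set of coordinates, and prove by induction that the graph is open in each slice, applying the inductive hypothesis in two auxiliary slices at every step. Convexity, separate openness and the topology of $X$ are thus interleaved throughout. We take them apart. Given $y\in F(x)$, separate openness places the vertices of a box around $y$ in $F(x)$. Open lower sections keep these finitely many points in $F(x')$ for $x'$ near $x$. Separate convexity then fills the box. There is no reduction between cases, no family of slices and no induction on the openness of the graph. The coordinates are still visited one at a time, but only in choosing and filling a single box, and the topology of $X$ is used once.

The \emph{second} concerns convex values in a polyhedron. GKU first prove that the values are open, by way of affine hulls, relative interiors, the generators of a tangent cone and the inequalities defining an auxiliary polytope. We omit that stage and simply shrink one polytope until its vertices lie in $F(x)$.

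The \emph{third} concerns ordered preferences. The main theorem replaces the second induction that GKU carry out on mixture sets, a comparison of three points replaces their sequential argument for solvability, and no representation theorem is needed.

Several ingredients are old. Intersecting the lower sections at finitely many points whose convex hull is a neighbourhood is the device of \citet{sh74}, extended by \citet{ya83}. Trapping one coordinate between two values goes back to the work of \citet{yo10} and \citet{kd69} on monotone functions, and it is also the inductive step of GKU. \citet{uk24} characterize openness of a single convex or separately convex set, and \citet{uk22} treat linearly continuous quasiconcave functions on polyhedra. What we add is the choice of the vertices. In Shafer's argument they are available because $F(x)$ is assumed to be open. We find them without knowing this and without using convexity, which brings the theorem of GKU within reach of his device.

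\medskip
\noindent{\it Plan of the paper.} Section 2 states the results on correspondences and Section 3 those on preferences. Section 4 offers some remarks, and Section 5 contains all the proofs. The proof of the main theorem, which opens Section 5, relies on no other result.

\section{Open Graphs of Separately Convex Correspondences}

Let $X$ be a topological space and let $Y\subseteq\R^n$ carry the relative topology. A correspondence $F:X\tra Y$ has \emph{values} (or upper sections) $F(x)\subseteq Y$, \emph{lower sections} $F^{-1}(y)=\{x\mid y\in F(x)\}$, and \emph{graph} $\gr F=\{(x,y)\mid y\in F(x)\}$.

The sets $Y_{i,y}=\{z\in Y\mid z_{-i}=y_{-i}\}$, for $y\in Y$, are the \emph{$i$-sections} of $Y$. A set $C\subseteq Y$ is \emph{separately convex} if every $C\cap Y_{i,y}$ is convex, and \emph{separately open} if every $C\cap Y_{i,y}$ is open in $Y_{i,y}$. It is \emph{linearly open} if $C\cap L$ is open in $Y\cap L$ for every line $L$. A \emph{box} is a set $\prod_{i=1}^n[a_i,b_i]$, where $a_i=b_i$ is allowed, and its \emph{vertices} are the points of $\prod_{i=1}^n\{a_i,b_i\}$.

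\subsection{Separately Convex Values}

\noindent{\bf Property A:} {\it $Y$ is convex, and it is either open or a product of $n$ subsets of $\R$.}

\medskip
\noindent We use only one consequence of this property: \emph{every point of $Y$ has a box as a neighbourhood in $Y$}. If $Y$ is open, take a small cube. If $Y$ is a convex product, its factors are intervals, and every point of an interval has a compact subinterval as a relative neighbourhood.

\begin{theorem}[GKU, Theorem 4]\label{main}
Suppose that $Y$ has property A and that the values of $F:X\tra Y$ are separately convex. Then $\gr F$ is open in $X\times Y$ if and only if the lower sections of $F$ are open and its values are separately open.
\end{theorem}

\begin{corollary}[GKU, Proposition 4]\label{set}
Suppose that $Y$ has property A and that $C\subseteq Y$ is separately open. If $C$ has convex intersection with all $i$-sections for at least $n-1$ of the indices $i$, then $C$ is open in $Y$.
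\end{corollary}

Two examples explain the shape of the proof. The first shows that the sides of the box must be chosen independently, and the second that no vertex can be spared.

\begin{example}
The set $C=\R^2\setminus\{(s,s)\mid s\neq0\}$, taken from Example 6 of GKU, is separately open but not open. It contains the four points $(\pm t_1,\pm t_2)$, with $t_1,t_2>0$, precisely when $t_1\neq t_2$. So it contains the vertices of many rectangles centred at the origin, but of no square among them.
\end{example}

\begin{example}
Let $V\subseteq\R^n$ be such that every separately convex set containing $V$ is a neighbourhood of $0$. The complement of an open orthant is separately convex and is not a neighbourhood of $0$. Hence $V$ meets every open orthant, and it has at least $2^n$ points.
\end{example}

\subsection{Convex Values}

\noindent{\bf Property B:} {\it $Y$ is convex, and it is either open or a polyhedron, that is, an intersection of finitely many closed half-spaces.}

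\begin{theorem}[GKU, Theorem 5]\label{linear}
Suppose that $Y$ has property B and that the values of $F:X\tra Y$ are convex. Then $\gr F$ is open in $X\times Y$ if and only if the lower sections of $F$ are open and its values are linearly open.
\end{theorem}

\section{Applications: Continuity of Ordered Preferences}

A \emph{mixture set} is a set with operations $x\lambda y$, $\lambda\in[0,1]$, such that
\[
x1y=x,\qquad x\lambda y=y(1-\lambda)x,\qquad (x\mu y)\lambda y=x(\lambda\mu)y.
\]
In this section $X$ is either a product of $n$ mixture sets, mixed coordinate by coordinate, or a convex subset of $\R^n$, with $x\lambda y=\lambda x+(1-\lambda)y$. Its $i$-sections are defined as before, and a \emph{coordinate section} is an $i$-section for some $i$. A subset is \emph{convex} if it is closed under mixtures.

A \emph{preference} is a complete and transitive relation $\succsim$ on $X$, with strict part $\succ$ and indifference $\sim$. It is \emph{order dense} if $x\succ y$ implies $x\succ w\succ y$ for some $w$. It is \emph{upper convex in coordinate $i$} if each set $\{x\mid x\succsim z\}$ has convex intersection with every $i$-section, and \emph{upper separately convex} if this holds for all $i$. Here and below, a postulate with ``upper'' and ``lower'' exchanged is the same postulate for the reversed relation $\precsim$. A postulate with neither word requires both versions.

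\subsection{Mixture Sets}

A preference is \emph{lower mixture continuous} if every set $\{\lambda\mid x\lambda y\precsim z\}$ is closed in $[0,1]$. It is \emph{upper separate Archimedean} if, whenever $x\succ y$ and $z$ shares a coordinate section with $x$, some $\lambda\in(0,1)$ has $x\lambda z\succ y$. It has the \emph{separate intermediate value property} (separate IVP) if, whenever $a\succsim w\succsim b$ with $a,b$ in one coordinate section, there are $c,d$ in that section such that the segment $\{c\nu d\mid\nu\in[0,1]\}$ contains $a$, $b$ and a point indifferent to $w$.

\begin{theorem}[GKU, Theorem 1]\label{mixture}
Let $\succsim$ be a preference on a product of $n$ mixture sets.
\begin{enumerate}
\item[\rm(a)] Under upper separate convexity, lower mixture continuity is equivalent to the upper separate Archimedean property. The same holds with ``upper'' and ``lower'' exchanged.
\item[\rm(b)] Under separate convexity and order denseness, mixture continuity is equivalent to the separate IVP.
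\end{enumerate}
\end{theorem}

\subsection{Euclidean Domains}

A preference on $X\subseteq\R^n$ is \emph{lower continuous} if every set $\{x\mid x\precsim z\}$ is closed in $X$, and \emph{lower separately continuous} if every such set meets each coordinate section in a relatively closed set. It is \emph{graph continuous} if $\succsim$ is closed in $X\times X$. It is \emph{restricted solvable} if, whenever $a\succsim w\succsim b$ with $a,b$ in one coordinate section, that section contains a point indifferent to $w$.

\begin{theorem}[GKU, Theorem 2]\label{sections}
Let $X\subseteq\R^n$ have property A. A preference on $X$ that is upper convex in $n-1$ coordinates is lower continuous if and only if it is lower separately continuous. The same holds with ``upper'' and ``lower'' exchanged.
\end{theorem}

\begin{theorem}[GKU, Theorem 3]\label{solvable}
Let $X\subseteq\R^n$ have property A. An order dense and separately convex preference on $X$ is graph continuous if and only if it is restricted solvable.
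\end{theorem}

\section{Concluding Remarks}

We close with two observations on the proof of Theorem \ref{main}.

First, it establishes an identity in which $X$ need carry no topology. If $Y$ has property A and the values of $F$ are separately convex and separately open, then
\[
\gr F=\bigcup_{B}\ \Big(\bigcap_{v\text{ a vertex of }B}F^{-1}(v)\Big)\times\operatorname{int}_Y B,
\]
where $B$ ranges over the boxes contained in $Y$. Separate openness gives the inclusion $\subseteq$ and separate convexity gives $\supseteq$. Any topology that makes the lower sections open visibly makes the right-hand side open.

Second, the argument is local. The box chosen at $(x,y)$ depends only on $Y$, $y$ and the single set $F(x)$. To conclude that $(x,y)$ is interior to the graph, one needs separate openness of that one value, and separate convexity only of the values at points near $x$. Some restriction on $Y$ is nevertheless necessary, as Examples 4 and 5 of GKU show.

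\section{Proofs of the Results}

The proofs follow the order of the statements, and each uses only what precedes it. An open subset of $X\times Y$ has open sections, so in Theorems \ref{main} and \ref{linear} only sufficiency needs proof.

\begin{proof}[Proof of Theorem \ref{main}]
Let $y\in F(x)$, and translate so that $y=0$. Let the box $\prod_i[a_i,b_i]$ be a neighbourhood of $0$ in $Y$. For $t\in[0,1]^n$, put
\[
V(t)=\prod_i\{t_ia_i,\,t_ib_i\},\qquad B(t)=\prod_i[t_ia_i,\,t_ib_i]\subseteq Y.
\]
Since $V(0)=\{0\}\subseteq F(x)$, we may choose $t$ with $V(t)\subseteq F(x)$ and with as many positive coordinates as possible. Then every $t_i$ is positive. Indeed, if $t_i=0$, raising it slightly moves each of the finitely many vertices a short way within its $i$-section of $Y$, and so keeps it in the separately open set $F(x)$. Hence $B(t)$ is a neighbourhood of $0$ in $Y$.

The set $U=\bigcap_{v\in V(t)}F^{-1}(v)$ is open and contains $x$. For $x'\in U$ we have $V(t)\subseteq F(x')$. By separate convexity, this inclusion survives when the factors $\{t_ia_i,t_ib_i\}$ are replaced, one after another, by the intervals $[t_ia_i,t_ib_i]$. Thus $U\times B(t)\subseteq\gr F$.
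\end{proof}

\begin{proof}[Proof of Corollary \ref{set}]
For $n=1$ there is nothing to prove. Otherwise, as in GKU, we treat the exceptional coordinate, say the first, as the parameter. Given $y\in C$, let the box $B=B_1\times B'$ be a neighbourhood of $y$ in $Y$. Then $C\cap B$ is the graph of a correspondence $B_1\tra B'$ whose lower sections are open and whose values are separately open and separately convex. By Theorem \ref{main} it is open in $B$, and so it is a neighbourhood of $y$ in $Y$.
\end{proof}

The next proof uses the one result that we quote: \emph{a bounded polyhedron is the convex hull of a finite set} \citep[Theorem 19.1]{ro70}.

\begin{proof}[Proof of Theorem \ref{linear}]
Let $y\in F(x)$, and translate so that $y=0$. If $Y$ is open, put $K=\R^n$. Otherwise let $K$ be the intersection of those half-spaces defining $Y$ whose boundaries contain $0$, with $K=\R^n$ if there are none. Then $K$ is a polyhedral cone, and $Y\cap Q=K\cap Q$ for a small closed cube $Q$ centred at $0$. Write this bounded polyhedron as the convex hull of a finite set $V$.

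Linear openness, applied to the segments from $0$ to the points of $V$, gives a scalar $t\in(0,1]$ with $tV\subseteq F(x)$. The convex hull of $tV$ is $K\cap tQ=Y\cap tQ$, a neighbourhood of $0$ in $Y$. The set $U=\bigcap_{v\in V}F^{-1}(tv)$ is open and contains $x$, and convexity of the values gives $U\times(Y\cap tQ)\subseteq\gr F$.
\end{proof}

For preferences we need the standard identity \citep[see][]{fi82}
\begin{equation}\label{mix}
(x\alpha y)\beta(x\gamma y)=x\big(\beta\alpha+(1-\beta)\gamma\big)y.
\end{equation}
To check it, assume by symmetry that $\alpha=r\gamma$ with $r\in[0,1]$, and put $w=x\gamma y$. Then $x\alpha y=y(1-r)w$, so the left-hand side equals $y(\beta-\beta r)w=w(1-\beta+\beta r)y$, which is the right-hand side. In particular $x\beta x=x$, so coordinate sections are convex.

\begin{lemma}\label{line}
Let $\succsim$ be a preference on a set $X$ as in Section 3.
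\begin{enumerate}
\item[\rm(a)] If $\succsim$ is upper convex in coordinate $i$, then each set $\{x\mid x\succ z\}$ has convex intersection with every $i$-section.
\item[\rm(b)] If $\succsim$ is order dense and separately convex and has the separate IVP, then it is separate Archimedean.
\item[\rm(c)] A convex subset $C$ of a real interval $J$ is open in $J$ if, for all $s\in C$ and $s'\in J$, some $\lambda\in(0,1)$ has $\lambda s+(1-\lambda)s'\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x\succsim x'\succ z$ with $x,x'$ in one $i$-section, then $x\lambda x'\succsim x'\succ z$.

(b) The hypotheses are unchanged when $\succsim$ is reversed, so we prove only the upper property. Let $x\succ y$, and let $z$ share a coordinate section with $x$. If $z\succ y$, apply (a). Otherwise choose $w$ with $x\succ w\succ y\succsim z$. The separate IVP gives a segment in that section containing $x$, $z$ and a point $p\sim w$, so that $x\succ p\succ z$. One of their three parameters lies between the other two, and by \eqref{mix} the corresponding point is a mixture of the other two points. It is not $x$, because mixtures of $p$ and $z$ are $\precsim p$. It is not $z$, because mixtures of $x$ and $p$ are $\succsim p$. Hence $x\lambda z=p\succ y$ for some $\lambda\in(0,1)$.

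(c) On each side of $s$ on which $J$ has a point, $C$ has one too, and $C$ contains the segment joining it to $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixture}]
(a) By reversal it suffices to prove the first assertion. If $\succsim$ is lower mixture continuous and $x\succ y$, then $\{\lambda\mid x\lambda z\succ y\}$ is open in $[0,1]$ and contains $1$, so it meets $(0,1)$.

Conversely, fix $x,y,z$. Following GKU, give each coordinate its own weight: put $m(\alpha)=(x_i\alpha_iy_i)_{i=1}^n$ for $\alpha\in[0,1]^n$, and let $C=\{\alpha\mid m(\alpha)\succ z\}$. The map $m$ sends $i$-sections into $i$-sections, and it preserves mixtures by \eqref{mix}. So $C$ is separately convex by Lemma \ref{line}(a), and separately open by the upper separate Archimedean property and Lemma \ref{line}(c). By Corollary \ref{set}, $C$ is open in the cube. Restricting to the diagonal shows that $\{\lambda\mid x\lambda y\succ z\}$ is open, and so its complement is closed.

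(b) Suppose that $\succsim$ is mixture continuous and $a\succsim w\succsim b$. The closed sets $\{\lambda\mid a\lambda b\succsim w\}$ and $\{\lambda\mid a\lambda b\precsim w\}$ are non-empty and cover $[0,1]$, so they meet. This gives the separate IVP with $c=a$ and $d=b$. The converse follows from Lemma \ref{line}(b) and part (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
By completeness, lower continuity says that the sets $\{x\mid x\succ z\}$ are open, and lower separate continuity says that they are separately open. These statements are equivalent by Lemma \ref{line}(a) and Corollary \ref{set}. Reversing $\succsim$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solvable}]
Graph continuity implies mixture continuity, and the connectedness argument for Theorem \ref{mixture}(b) then gives restricted solvability.

Conversely, restricted solvability implies the separate IVP, since three collinear points lie on the segment joining the outer two. By Lemma \ref{line}, the sets $\{x\mid x\succ w\}$ and $\{y\mid w\succ y\}$ are therefore separately convex and separately open. By Corollary \ref{set} they are open. We finish with the familiar argument for order dense relations \citep[compare][Theorem 1]{bpr76}. The set
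\[
\{(x,y)\mid x\succ y\}=\bigcup_{w\in X}\{x\mid x\succ w\}\times\{y\mid w\succ y\}
\]
is open, and by completeness $\succsim$ is the complement of its transpose.
\end{proof}

\end{document}
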